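\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal quadrature formulas for periodic H\"older classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equally spaced nodes are the usual choice for integrating a periodic function, but symmetry alone does not make them optimal. For the classes $W^rH^\omega$ of functions whose $r$-th derivative has a given concave modulus of continuity, Motornyi proved in 1974 that the rectangle rule has the smallest worst-case error when $r$ is odd. We settle the even case. For every $r\geq 2$, every concave modulus and every number of nodes, the rectangle rule is the unique optimal formula up to translation. The proof treats the error as an optimal transport cost. We also determine the sharp asymptotic error for integration on an interval.
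\end{abstract}

\section{Introduction}\label{sec:intro}

Fourier coefficients, contour integrals and boundary integrals are routinely computed by averaging a periodic function over an equally spaced grid. This method, the \emph{rectangle rule}, needs no tuning and converges at the best possible rate on the usual smoothness classes. It is harder to tell whether it makes the best use of a given number of evaluations. The question goes back to Kolmogorov and to \citet{Nik50}: among all choices of $n$ nodes and $n$ weights, which has the smallest worst-case error on a given class of functions?

The error is not convex in the nodes, and there are translation-invariant classes on which equal spacing is not optimal \citep{Osk79}. For periodic Sobolev classes, the rectangle rule was proved optimal by \citet{Mot74}, \citet{Lig76} and \citet{Zhe77}. For the classes $W^rH^\omega$ with a concave modulus $\omega$, which include the H\"older classes $C^{r,\alpha}$, only part of the answer has been known. The case $r=0$ is classical \citep{Kor68}, and \citet{Mot74} solved the problem for odd $r$. To our knowledge, it has remained open for even $r\geq 2$, apart from the linear modulus, which gives a Sobolev class.

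We make two contributions. First, we solve the problem. For every $r\geq 2$, every concave $\omega$ and every $n$, the rectangle rule is optimal, and its translates are the only optimal formulas (Theorem~\ref{thm:main}). This remains true if a competitor may add any number of nodes with negative weights. Adaptive methods and values of the first derivative cannot lower the error either (Proposition~\ref{prop:fool}). Second, we deduce the sharp asymptotic error for nonperiodic functions (Theorem~\ref{thm:interval}) and, on H\"older classes, for weighted integrals (Theorem~\ref{thm:weight}).

Our starting point comes from mechanism design. \citet{PRS26} look for the best allocation rule whose increments are bounded by the cost of falsifying a score. They recognize this problem as the dual of a transport problem between regions of negative and positive surplus, and solve it by matching points with equal cumulative surplus. Finding the worst integrand for a quadrature formula is a problem of the same kind. The $r$-th derivative is the allocation rule, the modulus of continuity is the cost, and the Peano kernel of the formula is the surplus.

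What does transport add here? The difficulty with $H^\omega$ is that its constraints bind between distant points, in a pattern that changes with the formula. A transport cost, however, is a minimum of linear functions of the cost function. Since every concave $\omega$ is a mixture of the capped costs $\min\{t,b\}$, the error of any formula is at least the corresponding mixture of its errors under capped costs. For the rectangle rule, one matching is optimal for all these costs, so nothing is lost. It therefore suffices to treat capped costs. Their constraints are local, and we can handle them by counting sign changes.

Section~\ref{sec:model} states the problem and Section~\ref{sec:opt} solves it. Section~\ref{sec:interval} turns to the interval, and Section~\ref{sec:lit} discusses earlier work. Proofs that are not in the text are in the appendices.

\section{The quadrature problem}\label{sec:model}

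\paragraph{Framework.} Functions are defined on the circle $\T=\R/\mathbb{Z}$, and $|x-y|\in[0,1/2]$ is the arc distance. Integrals without limits are over $\T$. We fix an integer $r\geq 2$ throughout.

\paragraph{Smoothness.} A \emph{concave modulus} is a continuous, nondecreasing, concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ that is not identically zero. We set
\[
H^\omega=\{g:\ |g(x)-g(y)|\leq\omega(|x-y|)\ \ \forall x,y\},\qquad
W^rH^\omega=\{f\in C^r(\T):\ f^{(r)}\in H^\omega\}.
\]

\begin{Ex}[The H\"older family]
If $\omega(t)=t^\alpha$ with $0<\alpha\leq 1$, then $W^rH^\omega$ is the unit ball of the $C^{r,\alpha}$ seminorm.
\end{Ex}

\begin{Ex}[The capped family]\label{ex:cap}
Let $\omega_b(t)=\min\{t,b\}$ with $b>0$. Up to an additive constant, the members of $H^{\omega_b}$ are those of
\[
U_b=\{g:\ 0\leq g\leq b,\ \ |g(x)-g(y)|\leq|x-y|\ \ \forall x,y\}.
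\]
After division by $b$, these are the falsification-proof allocation rules for a linear cost, with the cap acting as the probability constraint.
\end{Ex}

\paragraph{Formulas.} A \emph{formula} is a signed measure $Q=\sum_ip_i\delta_{x_i}$ with finitely many distinct nodes $x_i$ and nonzero weights $p_i$. We write $Qf=\sum_ip_if(x_i)$. Its error is
\[
E_\omega(Q)=\sup_{f\in W^rH^\omega}\Bigl|\int f\,dx-Qf\Bigr|,
\]
and we abbreviate $E_{\omega_b}$ to $E_b$. The class contains all constants, so the error is infinite unless $\sum_ip_i=1$. We assume this normalization from now on. The rectangle rule is $R_n=\frac1n\sum_{j=1}^{n}\delta_{j/n}$.

\paragraph{Surplus.} For a function or measure $u$ of total mass zero, let $Ju$ be its primitive with mean zero. The \emph{surplus} of $Q$ is its Peano kernel
\[
w_Q=(-1)^rJ^r(dx-Q).
\]
It has mean zero and belongs to $C^{r-2}(\T)$. Between consecutive nodes it is a polynomial of degree exactly $r$, so it has finitely many zeros. Integration by parts gives $\int f\,dx-Qf=\int f^{(r)}w_Q\,dx$. Every $g\in H^\omega$ differs by a constant from the $r$-th derivative of a member of $W^rH^\omega$. Hence
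\begin{equation}\label{eq:inner}
E_\omega(Q)=\max_{g\in H^\omega}\int g\,w_Q\,dx. \tag{I}
\end{equation}

\paragraph{The design problem.} Let $\Q_n$ be the set of formulas with at most $n$ positive weights and any finite number of negative ones. It contains every formula with at most $n$ nodes. We study
\begin{equation}\label{eq:P}
e_n(\omega)=\inf_{Q\in\Q_n}E_\omega(Q). \tag{P}
\end{equation}

\section{Optimal formulas}\label{sec:opt}

We first describe the cumulative surplus of the rectangle rule and the matching it induces. We then reduce \eqref{eq:P} to the capped family, state the solution, and draw some consequences. The transport argument is given in Section~\ref{sec:ot}.

\subsection{Cumulative surplus}\label{sec:cum}

Let $h=1/n$ and $w=w_{R_n}$. The \emph{cumulative surplus} of the rectangle rule is $\W=Jw$. Let $Y=(\min\W,\max\W)$, and let $B_j$ denote the $j$-th Bernoulli polynomial.

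\begin{Lem}[Properties of cumulative surplus]\label{lem:cum}
(i) $\W(x)=(-1)^rn^{-r-1}P_r(\{nx\})$, where $P_r=B_{r+1}/(r+1)!$ and $\{\cdot\}$ is the fractional part. (ii) In each period, $\W$ increases strictly on one arc and decreases strictly on the complementary arc. (iii) Each level $y\in Y$ is crossed upward at $n$ points $u_i(y)$ and downward at $n$ points $v_i(y)$. For every bounded measurable $g$,
\[
\int g\,w^+dx=\int_Y\sum_{i=1}^ng(u_i(y))\,dy,\qquad
\int g\,w^-dx=\int_Y\sum_{i=1}^ng(v_i(y))\,dy .
\]
\end{Lem}

\paragraph{Matching points of equal cumulative surplus.} The set $\{\W>y\}$ consists of $n$ arcs of a common length $\ell(y)$, separated by $n$ arcs of length $h-\ell(y)$. We match the two endpoints of each arc of the shorter kind, using the first kind in case of a tie. Each upward crossing is then paired with a downward crossing at distance $D(y)=\min\{\ell(y),h-\ell(y)\}$. The \emph{matching cost} is
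\begin{equation}\label{eq:C}
C_n(\omega)=n\int_Y\omega(D(y))\,dy=\frac1{n^r}\int_\R\omega\Bigl(\frac{d_r(y)}n\Bigr)dy,
\end{equation}
where $d_r(y)$ is the smaller of the measures of $\{P_r>y\}$ and $\{P_r<y\}$ in $[0,1]$. It is linear in $\omega$ and strictly decreasing in $n$.

For odd $r$, the function $\W$ is symmetric about its extreme points, so matched points are mirror images whatever the value of $r$. For even $r$, the humps of $\W$ are lopsided and the matching depends on $r$. Our argument makes no use of symmetry.

\subsection{Simplifying the program}

Define a measure $\lambda$ on $(0,1/2]$ by $\lambda((t,1/2])=\omega'_+(t)$ for $0<t<1/2$, where $\omega'_+$ is the right derivative. This measure is nonzero and $\sigma$-finite, and
\begin{equation}\label{eq:mix}
\omega(t)=\int\omega_b(t)\,d\lambda(b),\qquad 0\leq t\leq 1/2 .
\end{equation}

\begin{Lem}[Reduction to capped costs]\label{lem:mix}
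Every formula $Q$ satisfies $E_\omega(Q)\geq\int E_b(Q)\,d\lambda(b)$.
\end{Lem}

For the rectangle rule, this bound is attained.

\begin{Prop}[Error of the rectangle rule]\label{prop:rect}
For every concave modulus,
\[
E_\omega(R_n)=C_n(\omega)=\int E_b(R_n)\,d\lambda(b).
\]
\end{Prop}

\subsection{Optimal formulas: characterization}

\paragraph{Capped costs.} We begin with the family of Example~\ref{ex:cap}.

\begin{Thm}[Optimal formula under a capped cost]\label{thm:cap}
Let $b>0$ and $n\geq 1$. Every $Q\in\Q_n$ satisfies $E_b(Q)\geq E_b(R_n)$, with equality only if $Q$ is a translate of $R_n$.
\end{Thm}

The proof is in Appendix~\ref{app:cap}. It rests on a comparison principle: the difference of two optimal members of $U_b$ has no more sign changes than the difference of the two surpluses. The first-order conditions show that the worst integrand for an optimal formula attains its minimum exactly at the nodes. We then compare the formula with a translate of itself. If the gaps between nodes are unequal, a suitable translation produces more sign changes than the comparison principle allows.

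\paragraph{General concave costs.} Our main result follows from the capped case.

\begin{Thm}[Optimal formula under a concave cost]\label{thm:main}
Let $r\geq 2$, $n\geq 1$, and let $\omega$ be a concave modulus. The solutions of \eqref{eq:P} are exactly the translates of the rectangle rule $R_n$, and
\[
e_n(\omega)=\frac1{n^r}\int_\R\omega\Bigl(\frac{d_r(y)}n\Bigr)dy .
\]
\end{Thm}

Together with the known cases $r=0$ and $r=1$, this shows that the rectangle rule is optimal on $W^rH^\omega$ for every integer $r\geq 0$ and every concave modulus.

\subsection{Optimal formulas: properties}

\paragraph{The value.} In the H\"older family, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:holder}
e_n(t^\alpha)=c_{r,\alpha}\,n^{-r-\alpha},\qquad c_{r,\alpha}=\int_\R d_r(y)^\alpha\,dy .
\end{equation}
In the first even case, the matching can be computed in closed form.

\begin{Prop}[Two derivatives]\label{prop:two}
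If $r=2$, then
\[
e_n(\omega)=\frac{1}{12\sqrt3\,n^2}\int_0^{\pi/6}\omega\Bigl(\frac{\sin\theta}{n}\Bigr)\sin3\theta\,d\theta .
\]
\end{Prop}

For $\omega(t)=t$ this equals $1/(192n^3)$, the known value for functions with $|f'''|\leq 1$.

\paragraph{More general methods.} Allowing free negative weights in \eqref{eq:P} has the following dual meaning.

\begin{Prop}[Undetected integrands]\label{prop:fool}
For every set $X\subset\T$ of at most $n$ points, there is $f\in W^rH^\omega$ such that $f\geq 0$, $f=f'=0$ on $X$, and $\int f\,dx\geq e_n(\omega)$.
\end{Prop}

Consider any deterministic method that observes $f$ and $f'$ at $n$ points, possibly chosen adaptively, and returns an arbitrary function of the data. Let $X$ be the set of points it uses on the zero function. It returns the same answer for the functions $f$ and $-f$ of Proposition~\ref{prop:fool}, so its worst-case error is at least $e_n(\omega)$. The rectangle rule is thus optimal among all such methods.

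\paragraph{The role of concavity.} An arbitrary modulus of continuity $\omega$ has a concave majorant $\bar\omega\leq 2\omega$ \citep[Stechkin's lemma; see][]{Kor91}. Hence $E_\omega(R_n)\leq E_{\bar\omega}(R_n)\leq E_{\bar\omega}(Q)\leq 2E_\omega(Q)$ for all $Q\in\Q_n$. We do not know whether the rectangle rule is exactly optimal for every nonconcave modulus.

\subsection{Proof of Theorem~\ref{thm:main}: quadrature as transport}\label{sec:ot}

A concave modulus is subadditive and positive on $(0,\infty)$, so $\omega(|x-y|)$ is a continuous metric on $\T$. The Kantorovich--Rubinstein theorem \citep[Theorem~1.14]{Vil03} identifies \eqref{eq:inner} with a transport cost:
\begin{equation}\label{eq:OT}
E_\omega(Q)=\min_{\pi\in\Pi(Q)}\int_{\T\times\T}\omega(|x-y|)\,d\pi(x,y), \tag{OT}
\end{equation}
where $\Pi(Q)$ is the set of nonnegative measures with marginals $w_Q^+dx$ and $w_Q^-dx$. The set $\Pi(Q)$ does not depend on the cost.

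\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Let $\pi$ attain the minimum in \eqref{eq:OT} for $\omega$. It is feasible for every $\omega_b$. By \eqref{eq:mix} and Tonelli's theorem,
\[
E_\omega(Q)=\int\Bigl(\int\omega_b(|x-y|)\,d\pi\Bigr)d\lambda(b)\geq\int E_b(Q)\,d\lambda(b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rect}]
By Lemma~\ref{lem:cum}(iii), the matching of Section~\ref{sec:cum} defines a plan in $\Pi(R_n)$. So $E_\omega(R_n)\leq C_n(\omega)$ for every concave modulus.

We show that this plan is optimal for each capped cost. Suppose first that $b\leq h/2$. The function $\ell$ decreases continuously from $h$ to $0$ on $Y$. Choose $y_-\leq y_+$ with $\ell(y_-)=h-b$ and $\ell(y_+)=b$. All components of $\{\W>y_+\}$ and of $\{\W<y_-\}$ have length $b$. We call these $2n$ disjoint arcs \emph{ramps}. Define $g^*$ as follows:
\begin{itemize}
\item on each component of $\{\W>y_+\}$, it falls from $b$ to $0$ with slope $-1$;
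\item on each component of $\{\W<y_-\}$, it rises from $0$ to $b$ with slope $1$;
\item elsewhere, it equals $b$ where $\W$ increases and $0$ where $\W$ decreases.
\end{itemize}
Then $g^*$ belongs to $U_b$ and has period $h$. The difference $g^*(u_i(y))-g^*(v_i(y))$ equals $\ell(y)$ if $y>y_+$, equals $h-\ell(y)$ if $y<y_-$, and equals $b$ otherwise. In each case it is $\min\{D(y),b\}$. Lemma~\ref{lem:cum}(iii) gives $\int g^*w\,dx=C_n(\omega_b)$.

If $b>h/2$, we take the function $g^*$ built for the cap $h/2$. It belongs to $U_b$, and $C_n(\omega_{h/2})=C_n(\omega_b)$ because $D\leq h/2$. Thus, for every $b>0$, we have $E_b(R_n)=C_n(\omega_b)$ and $g^*$ is a maximizer in \eqref{eq:inner}. Finally, by Lemma~\ref{lem:mix} and \eqref{eq:mix},
\[
C_n(\omega)\geq E_\omega(R_n)\geq\int E_b(R_n)\,d\lambda(b)=\int C_n(\omega_b)\,d\lambda(b)=C_n(\omega).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
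Let $Q\in\Q_n$. Lemma~\ref{lem:mix}, Theorem~\ref{thm:cap} and Proposition~\ref{prop:rect} give, in this order,
\[
E_\omega(Q)\geq\int E_b(Q)\,d\lambda(b)\geq\int E_b(R_n)\,d\lambda(b)=E_\omega(R_n).
\]
If $Q$ is not a translate of $R_n$, then $E_b(Q)>E_b(R_n)$ for every $b$. Since $\lambda\neq 0$ and the last integral is finite, the second inequality is then strict. The value is given by \eqref{eq:C}.
\end{proof}

\section{Integration on an interval}\label{sec:interval}

We now drop periodicity. Let $W^rH^\omega[0,1]$ be the set of $f\in C^r[0,1]$ whose $r$-th derivative satisfies the same inequality with the ordinary distance. For a continuous weight $\rho\geq 0$, let
\[
\bar e_n(\omega,\rho)=\inf_Q\ \sup_{f\in W^rH^\omega[0,1]}\Bigl|\int_0^1f\rho\,dx-Qf\Bigr|,
\]
where $Q$ has at most $n$ nodes in $[0,1]$ and arbitrary real weights. We do not identify the optimal formula for a fixed $n$, but Theorem~\ref{thm:main} determines the error to leading order.

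\paragraph{Uniform weight.} The boundary costs only a fixed number of nodes.

\begin{Thm}[Sharp asymptotics on an interval]\label{thm:interval}
For every concave modulus and every $n\geq 2r+2$,
\[
e_n(\omega)\leq\bar e_n(\omega,1)\leq\Bigl(\frac{n}{n-2r-1}\Bigr)^{r+2}e_n(\omega).
\]
\end{Thm}

\paragraph{General weights.} In the H\"older family, the errors on different parts of the interval add up asymptotically. Dividing the nodes optimally among these parts gives the following formula.

\begin{Thm}[Sharp asymptotics with a weight]\label{thm:weight}
Let $0<\alpha\leq 1$ and $s=r+\alpha$. For every continuous $\rho\geq 0$,
\[
\lim_{n\to\infty}n^s\,\bar e_n(t^\alpha,\rho)=c_{r,\alpha}\Bigl(\int_0^1\rho^{1/(s+1)}dx\Bigr)^{s+1}.
\]
\end{Thm}

\section{Related literature}\label{sec:lit}

We contribute to the literature on exactly optimal quadrature formulas, surveyed by \citet{Zhe81}. The closest result is that of \citet{Mot74}, who proves optimality of the rectangle rule on $W^rH^\omega$ for concave $\omega$ and odd $r$. The optimality statement of Theorem~\ref{thm:main} is new for even $r$, and we obtain a different proof for odd $r\geq 3$. The Sobolev results of \citet{Mot74}, \citet{Lig76} and \citet{Zhe77} were extended to rearrangement-invariant sets of derivatives by \citet{Bab87}, and to convolution classes; see \citet{Bab14} and the references there. The set $H^\omega$ is not rearrangement invariant. The capped class $U_b$ contains moving averages of bounded functions, which relates Theorem~\ref{thm:cap} to the optimality of equally spaced \emph{interval} formulas \citep{Mot98,BS07}. We do not use those results.

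From \citet{PRS26} we take the reading of \eqref{eq:inner} as an allocation problem dual to transport, the matching by cumulative surplus, and the zero average surplus condition on the intervals where an optimal rule varies. Their surplus is given and changes sign once. Here it changes sign many times and is itself the object of design. When the cost is a concave function of distance, the matching formula for a single sign change is known in approximation theory as the Korneichuk--Stechkin lemma \citep[\S7.1]{Kor91}; see \citet{BBK20} for its history. Proposition~\ref{prop:rect} is a periodic version of that lemma. The structure of transport with concave costs on the line is described by \citet{McC99}.

Several of our other tools are also classical. Writing a concave modulus as a mixture of capped ones is standard in interpolation theory. Counting the sign changes of a difference of two extremal objects is a familiar technique for monosplines \citep{Zhe81,Boj81} and for nonlinear spectral problems in the theory of widths \citep{Pin85,BT90}. The localization in Theorem~\ref{thm:weight} follows the pattern of high-resolution quantization \citep{Zad82}. What we add is the use of Lemma~\ref{lem:mix} to remove the nonlocal constraints at no loss for the rectangle rule, together with the analysis of the capped problem that this reduction calls for.

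\appendix

\section{The capped problem}\label{app:cap}

\paragraph{Sign changes.} Let $u$ be a finite signed measure on $\T$; we identify an integrable function with the measure having that density. Let $\nu(u)$ be the supremum of the even numbers $2j$ for which there are $2j$ disjoint arcs, in cyclic order, whose masses are nonzero and alternate in sign. We set $\nu(u)=0$ if there are no such arcs. For a continuous function, arcs can be replaced by points. For a finitely supported measure, $\nu$ counts the sign changes in the cyclic list of its nonzero weights.

If $u$ has total mass zero and $c\in\R$, then
\begin{equation}\label{eq:R}
\nu(Ju+c)\leq\nu(u). \tag{R}
\end{equation}
Indeed, if the right-continuous version of $Ju+c$ alternates in sign at $2j$ points, its increments between consecutive points alternate too. These increments are the masses under $u$ of $2j$ disjoint half-open arcs.

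Suppose $Q$ has $k$ positive weights. An arc with negative mass under $dx-Q$ contains one of the $k$ corresponding nodes. By \eqref{eq:R},
\begin{equation}\label{eq:2k}
\nu(w_Q)\leq\nu(dx-Q)\leq 2k .
\end{equation}

\begin{Lem}[Comparison principle]\label{lem:comp}
Let $w$ be continuous with mean zero and finitely many zeros. Call $g$ \emph{optimal for $w$} if it maximizes $\int gw\,dx$ over $U_b$. Let $g$ be optimal for $w$.
\begin{enumerate}
\item[(i)] The maximum is positive. If $g$ is constant on a nondegenerate arc, its value there is $0$ or $b$. Any other optimal function differs from $g$ by a constant.
\item[(ii)] If $\tilde g\in U_b$ and $I\neq\T$ is a component of $\{g\neq\tilde g\}$, then $\int_I(g-\tilde g)w\,dx>0$.
\item[(iii)] $\nu(g-c)\leq\nu(w)$ for every constant $c$.
\item[(iv)] If $\tilde w$ satisfies the same assumptions and $\tilde g$ is optimal for $\tilde w$, then $\nu(g-\tilde g)\leq\nu(w-\tilde w)$.
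\end{enumerate}
\end{Lem}

\begin{proof}
(i) A small bump supported where $w>0$ shows that the maximum is positive.

We claim that $|g'|=1$ almost everywhere on $\{0<g<b\}$. Otherwise, there are a compact arc $I\subset\{0<g<b\}$ on which $w$ has no zero, a number $\eta>0$, and a set $A\subset I$ of positive measure on which $|g'|\leq 1-\eta$. Split $A$ into a left part $A_1$ and a right part $A_2$ of equal measure. Let $\varphi$ be the function supported in $I$ with $\varphi'=\mathbf 1_{A_1}-\mathbf 1_{A_2}$. It is nonnegative and nonzero, so $\int\varphi w\,dx\neq0$. Both $g+t\varphi$ and $g-t\varphi$ belong to $U_b$ for small $t$, which contradicts optimality. This proves the claim, and with it the second assertion.

If $\tilde g$ is also optimal, so is $(g+\tilde g)/2$. On $\{g\neq\tilde g\}$ this average lies strictly between $0$ and $b$. Its derivative there has absolute value one almost everywhere, which forces $g'=\tilde g'$. So $g-\tilde g$ is a nonzero constant on each component of $\{g\neq\tilde g\}$. By continuity, this set is empty or equal to $\T$, and $g-\tilde g$ is constant.

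(ii) The function equal to $\tilde g$ on $I$ and to $g$ elsewhere belongs to $U_b$, because $g=\tilde g$ on the boundary of $I$. It does not differ from $g$ by a constant. By (i), it is strictly suboptimal.

(iii) Suppose $g-c$ alternates in sign at $2j\geq 2$ points. Then $0<c<b$, and the points lie in distinct components of $\{g\neq c\}$. By (ii) with $\tilde g=c$, each component contains a point where $w$ has the strict sign of $g-c$. Hence $\nu(w)\geq 2j$.

(iv) Let $I\neq\T$ be a component of $\{g\neq\tilde g\}$. Apply (ii) to $g$ and to $\tilde g$, and add the results:
\[
\int_I(g-\tilde g)(w-\tilde w)\,dx>0 .
\]
So $w-\tilde w$ has the strict sign of $g-\tilde g$ somewhere in $I$. We conclude as in (iii).
\end{proof}

Let $N(Q)$ be the sum of the absolute values of the negative weights of $Q$. A \emph{local minimizer} is a formula that cannot be improved by small changes of its nodes and weights that preserve the total weight.

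\begin{Prop}[Local minimizers]\label{prop:local}
Let $b>0$ and $\varepsilon\geq 0$. If $Q$ is a local minimizer of $E_b+\varepsilon N$ and has $k$ positive weights, then $Q$ is a translate of $R_k$.
\end{Prop}

\begin{proof}
Let $X$ be the set of the $k\geq 1$ nodes with positive weight. A \emph{gap} is an open arc between consecutive points of $X$. Let $w=w_Q$, let $g$ be optimal for $w$, and let $\bar g$ be the mean of $g$. Put $f=J^r(g-\bar g)$.

\step{Step 1:} \emph{There is a constant $c$ such that $f=c$ and $f'=0$ on $X$, and $f=c-\varepsilon$ at every node with negative weight.}

The set $K=\{J^r(\gamma-\int\gamma\,dx):\gamma\in U_b\}$ is compact in $C^1(\T)$. Its members have mean zero, so $E_b(\tilde Q)=\max_{\phi\in K}(-\tilde Q\phi)$ for every formula $\tilde Q$. By Lemma~\ref{lem:comp}(i), $f$ is the only maximizer for $Q$.

Let $Q^t$ be obtained by moving the nodes and weights of $Q=Q^0$ smoothly with $t$, and let $f^t$ be a maximizer for $Q^t$. By compactness and uniqueness, $f^t\to f$ in $C^1$ as $t\to0$. Moreover,
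\[
-(Q^t-Q)f\leq E_b(Q^t)-E_b(Q)\leq-(Q^t-Q)f^t .
\]
Hence $E_b(Q^t)$ is differentiable at $t=0$, with the same derivative as $-Q^tf$.

We use three variations. Moving a node $x\in X$ gives $f'(x)=0$. Transferring weight between two points of $X$ shows that $f$ has a common value $c$ on $X$. Transferring weight $t$ from a negative node $y$ to a point of $X$ raises $N$ by $t$, and gives $-c+f(y)+\varepsilon=0$.

\step{Step 2:} \emph{We have $f>c$ outside $X$, and $Q$ has no negative weights.}

The maximum in Lemma~\ref{lem:comp}(i) is positive, so $g$ is not constant and $0<\bar g<b$. By the same lemma, $f^{(r)}=g-\bar g$ vanishes identically on no arc. Thus $f$ is constant on no arc. By \eqref{eq:R}, Lemma~\ref{lem:comp}(iii) and \eqref{eq:2k},
\[
\nu(f'')\leq\nu(g-\bar g)\leq\nu(w)\leq 2k .
\]

On each gap, $f'$ vanishes at both ends, integrates to zero, and is not identically zero. It therefore takes both signs. By the mean value theorem, $f''$ alternates in sign at three points of the gap. The $k$ gaps together already supply $2k$ sign changes. Consequently, $f''$ cannot alternate at four points of any gap, and the pattern must be the same in all gaps, say $(\sigma,-\sigma,\sigma)$ with $\sigma=\pm1$.

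On each gap, $\sigma f'$ thus rises from zero, falls, and rises back to zero, all in the weak sense. So it is nonnegative up to some point and nonpositive afterwards. Since $f=c$ at both ends and $f$ is constant on no arc, $\sigma(f-c)>0$ throughout the gap.

By Step 1,
\[
0<E_b(Q)=\int(f-c)\,dx-Q(f-c)=\int(f-c)\,dx-\varepsilon N(Q).
\]
Hence $\sigma=1$. A node with negative weight would lie in a gap and satisfy $f=c-\varepsilon\leq c$, which is impossible.

From now on we subtract $c$ from $f$. Then $f$ is positive outside $X$, $f=f'=0$ on $X$, and $\int f\,dx=E_b(Q)$.

\step{Step 3:} \emph{All gaps have the same length.}

For a function $u$, write $u_\tau=u(\cdot+\tau)$. Let $Q_\tau$ be the translate of $Q$ with nodes $X-\tau$. Its surplus is $w_\tau$, for which $g_\tau$ is optimal. Put $\Delta_\tau=f-f_\tau$. We have $\Delta_\tau^{(r)}=g-g_\tau$ and $w-w_\tau=(-1)^rJ^r(Q_\tau-Q)$. By \eqref{eq:R} and Lemma~\ref{lem:comp}(iv), for every $\tau$,
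\begin{equation}\label{eq:chain}
\nu(\Delta_\tau'')\leq\nu(g-g_\tau)\leq\nu(w-w_\tau)\leq\nu(Q-Q_\tau).
\end{equation}

Suppose the gaps are not all equal, and let $a$ be the smallest length. Then $k\geq2$ and $a<1/2$. Take a maximal run of consecutive gaps of length $a$, starting at the node $z$ and ending at the node $z'$. The gap before $z$ and the gap after $z'$ are longer than $a$. Let $\tau_0=z'-z$. On the arc $[z-a,z+a]$, the set $X$ consists of $z$ and $z+a$, while $X-\tau_0$ consists of $z-a$ and $z$. By Step 2,
\[
\Delta_{\tau_0}(z-a)>0,\qquad\Delta_{\tau_0}(z)=\Delta_{\tau_0}'(z)=0,\qquad\Delta_{\tau_0}(z+a)<0 .
\]
So $\Delta'_{\tau_0}$ is negative at some $\xi_-\in(z-a,z)$ and at some $\xi_+\in(z,z+a)$.

Now let $\tau=\tau_0+\delta$ with $\delta>0$ so small that the following three properties hold.
\begin{enumerate}
\item[(a)] The sets $X$ and $X-\tau$ are disjoint.
\item[(b)] On the arc $A=[z-a-\delta,z+a]$, the set $X-\tau$ consists of $z-a-\delta$ and $z-\delta$, and the set $X$ consists of $z$ and $z+a$.
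\item[(c)] Both $\Delta_\tau'(\xi_-)$ and $\Delta_\tau'(\xi_+)$ are smaller than $\min\{0,\Delta_\tau'(z)\}$.
\end{enumerate}
List the points of $X\cup(X-\tau)$ in cyclic order. Let $m$ be the number of adjacent pairs that have one point in each set. All weights are positive, so $\nu(Q-Q_\tau)=m$.

By (a) and Step 2, $\Delta_\tau$ is negative on $X$ and positive on $X-\tau$. Apply the mean value theorem between the two points of each of the $m$ pairs. This gives $m$ points at which $\Delta_\tau'$ alternates in sign. By (b), exactly one of them lies in $A$, and $\Delta'_\tau$ is negative there. Replace that point by the three points $\xi_-,z,\xi_+$. By (c), the values of $\Delta_\tau'$ along the new cyclic list of $m+2$ points go strictly up and down in turn. Hence $\nu(\Delta_\tau'')\geq m+2$, which contradicts \eqref{eq:chain}.

\step{Step 4:} \emph{All weights are equal.}

Let $R$ be the translate of $R_k$ with nodes $X$. It is the average of the translates of $Q$ by multiples of $1/k$. Since $E_b$ is convex and translation invariant,
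\[
E_b(R)\leq E_b(Q)=\int f\,dx=\int f\,dx-Rf=\int g\,w_R\,dx .
\]
So $g$ is optimal for $w_R$. By Lemma~\ref{lem:comp}(i), it differs by a constant from the corresponding translate $g^*$ of the function built in the proof of Proposition~\ref{prop:rect}. Thus $g^*$ is optimal for both $w$ and $w_R$. It has period $1/k$ and $2k$ disjoint ramps of alternating slopes $\pm1$, and it is constant between ramps.

Each ramp $I$ has zero average surplus:
\begin{equation}\label{eq:zas}
\int_Iw\,dx=\int_Iw_R\,dx=0 .
\end{equation}
To see this, take a small $\delta\neq0$, and let $I_\delta$ be the component of $\{g^*\neq g^*_\delta\}$ that contains the midpoint of $I$. Its endpoints are within $|\delta|$ of those of $I$. Lemma~\ref{lem:comp}(ii) gives $\int_{I_\delta}(g^*-g^*_\delta)w\,dx>0$. The quotient $(g^*_\delta-g^*)/\delta$ is bounded and tends to the constant slope of $g^*$ on $I$. Dividing by $\delta$ and letting $\delta\to0$ from each side gives $\int_Iw\,dx=0$. The same argument applies to $w_R$.

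Let $v=w-w_R=(-1)^rJ^r(R-Q)$. It belongs to $C^{r-2}(\T)$ and is a polynomial of degree at most $r-1$ on each gap. Suppose $v\neq0$. We distinguish two cases.

If $v$ vanishes identically on no gap, then by \eqref{eq:zas} it takes both signs on each of the $2k$ ramps. So $2k\leq\nu(v)\leq\nu(R-Q)\leq k$, which is absurd.

Otherwise, take a maximal run of consecutive gaps on none of which $v$ vanishes identically. Let $j<k$ be the number of these gaps. Let $\tilde v$ equal $v$ on the closure of the run and zero elsewhere. Since $v$ vanishes on the adjacent gaps, $\tilde v\in C^{r-2}(\T)$, and $\tilde v^{(r)}$ is a measure supported on $j+1$ nodes. By \eqref{eq:R}, $\nu(\tilde v)\leq j+1$. The closure of the run contains at least $2j-1$ whole ramps, and $\tilde v$ takes both signs on each. As $\nu(\tilde v)$ is even, $2j\leq\nu(\tilde v)\leq j+1$, so $j=1$. Then $v$ is, on that gap, a nonzero polynomial of degree at most $r-1$ with a zero of order $r-1$ at each end. This is impossible for $r\geq2$.

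Hence $v=0$ and $Q=R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Let $Q\in\Q_n$ have $m$ negative weights, and let $\varepsilon>0$. Consider the function
\[
E_b\Bigl(\sum_{i=1}^np_i\delta_{x_i}-\sum_{j=1}^mq_j\delta_{y_j}\Bigr)+\varepsilon\sum_{j=1}^mq_j
\]
of $x_i,y_j\in\T$ and $p_i,q_j\geq0$ with $\sum_ip_i-\sum_jq_j=1$. It is continuous, because the set $K$ of Step~1 above is compact. Its sublevel sets are compact, so it attains its minimum.

Merging coincident nodes and deleting zero weights does not raise the objective. We obtain a formula that minimizes $E_b+\varepsilon N$ among those with at most $n$ positive and at most $m$ negative weights. It is a local minimizer, so by Proposition~\ref{prop:local} it is a translate of $R_k$ for some $k\leq n$. By Proposition~\ref{prop:rect} and \eqref{eq:C}, $E_b(R_k)$ is strictly decreasing in $k$. Therefore
\[
E_b(R_n)\leq E_b(R_k)\leq E_b(Q)+\varepsilon N(Q).
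\]
Letting $\varepsilon\to0$ proves the inequality.

If equality holds, then $Q$ minimizes $E_b$ on $\Q_n$. Proposition~\ref{prop:local} with $\varepsilon=0$ shows that $Q$ is a translate of some $R_k$ with $k\leq n$, and strict monotonicity gives $k=n$.
\end{proof}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cum}]
The function $J(dx-R_n)$ has slope one, jumps of size $-1/n$ at the nodes, and mean zero. It therefore equals $B_1(\{nx\})/n$. Repeated integration gives $J^j(dx-R_n)=n^{-j}B_j(\{nx\})/j!$, which proves (i). By \eqref{eq:2k}, $w_{R_1}$ has at most two sign changes. It has mean zero and finitely many zeros, so it has exactly two. This proves (ii) for $n=1$, and (i) extends it to all $n$. The substitution $y=\W(x)$ on each arc of monotonicity gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
If $t-\frac12=\frac1{\sqrt3}\cos\varphi$, then $P_2(t)=\cos3\varphi/(72\sqrt3)$. For $0<\theta<\pi/6$, the positive level $y=\cos3\theta/(72\sqrt3)$ is attained in $[0,1]$ at the two points given by $\varphi=2\pi/3\pm\theta$. They are at distance $\sin\theta<1/2$, so $d_2(y)=\sin\theta$. Since $P_2(1-t)=-P_2(t)$, the negative levels contribute the same amount. Substituting $|dy|=\sin3\theta\,d\theta/(24\sqrt3)$ in Theorem~\ref{thm:main} gives the formula.
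\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fool}]
We may assume that $X$ is nonempty. Let $K_\omega$ be the set of members of $W^rH^\omega$ with mean zero. It is convex, and compact in $C(\T)$ by the Arzel\`a--Ascoli theorem. Let $\mathcal C\subset\Q_n$ be the convex set of formulas whose positive weights all lie in $X$. The pairing $-Q\phi$ is bilinear and continuous in $\phi$. The minimax theorem, which needs compactness on one side only \citep{Fan53}, gives
\[
\max_{\phi\in K_\omega}\inf_{Q\in\mathcal C}(-Q\phi)=\inf_{Q\in\mathcal C}E_\omega(Q)\geq e_n(\omega).
\]
Let $\phi$ attain the maximum. For $x\in X$, $y\in\T$ and $t\geq0$, the formula $\delta_x+t(\delta_x-\delta_y)$ belongs to $\mathcal C$. Hence
\[
-\phi(x)+t\bigl(\phi(y)-\phi(x)\bigr)\geq e_n(\omega)\qquad\text{for all }t\geq0 .
\]
It follows that $\phi(y)\geq\phi(x)$ and $-\phi(x)\geq e_n(\omega)$. So every point of $X$ is a global minimum point of $\phi$, and $f=\phi-\min\phi$ has the required properties.
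\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Every member of the periodic class restricts to a member of $W^rH^\omega[0,1]$. On periodic functions, a formula with $n$ nodes in $[0,1]$ acts as a formula with at most $n$ nodes on $\T$. This proves the lower bound.

For the upper bound, let $m=n-2r-1$, and let $T_m$ be the trapezoidal rule with nodes $0,1/m,\dots,1$. Let $f\in W^rH^\omega[0,1]$ and $g=f^{(r)}$. Integration by parts gives the Euler--Maclaurin formula
\[
\int_0^1f\,dx-T_mf=\sum_{j=1}^{r-1}a_j\bigl(f^{(j)}(1)-f^{(j)}(0)\bigr)+\int_0^1g\,w_{R_m}dx,
\]
with coefficients $a_j$ that do not depend on $f$.

We evaluate the last integral with Lemma~\ref{lem:cum}(iii) and the matching for $R_m$. For almost every level $y$, the $m$ matched pairs $(u,v)$ are joined by disjoint arcs of length $D(y)$, at most one of which contains the point $0\in\T$. For a pair whose arc avoids $0$, we have $|g(u)-g(v)|\leq\omega(D(y))$. For the exceptional pair, $g(u)-g(v)$ is within $2\omega(D(y))$ of $\pm(g(1)-g(0))$, with a sign that depends only on $y$. So there is a number $a_r$, independent of $f$, such that
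\[
\Bigl|\int_0^1g\,w_{R_m}dx-a_r\bigl(g(1)-g(0)\bigr)\Bigr|\leq(m+1)\int_Y\omega(D(y))\,dy=\Bigl(1+\frac1m\Bigr)e_m(\omega).
\]

It remains to eliminate the derivatives at the endpoints. Replace $f^{(j)}(0)$, for $1\leq j\leq r$, by the $j$-th derivative at $0$ of the polynomial that interpolates $f$ at $0,\eta,\dots,r\eta$. Proceed symmetrically at $1$. By Taylor's theorem, the error of each replacement is $O(\eta^{r-j}\omega(r\eta))$, uniformly on the class. The resulting formula has at most $m+1+2r=n$ nodes. Letting $\eta\to0$ gives $\bar e_n(\omega,1)\leq(1+1/m)e_m(\omega)$.

Finally, concavity gives $\omega(d/m)\leq(n/m)\,\omega(d/n)$. By Theorem~\ref{thm:main}, $e_m(\omega)\leq(n/m)^{r+1}e_n(\omega)$. Since $1+1/m\leq n/m$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Write $c=c_{r,\alpha}$ and assume $\rho\neq0$. Divide $[0,1]$ into $M$ equal intervals $I_j$, and put
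\[
\rho_j=\inf_{I_j}\rho,\qquad A_M=\frac1M\sum_j\rho_j^{1/(s+1)},\qquad\eta_M=\max_j\sup_{I_j}(\rho-\rho_j).
\]
As $M\to\infty$, we have $\eta_M\to0$ and $A_M\to\int_0^1\rho^{1/(s+1)}dx$. Take $M$ large enough that $A_M>0$, and fix $\delta\in(0,1)$. Rescaling $[0,1]$ to $I_j$ multiplies worst-case errors by $M^{-s-1}$. Below, $C$ denotes constants that depend only on $r$ and $\alpha$.

\step{Upper bound.} Give $\lfloor(1-\delta)n\rho_j^{1/(s+1)}/(MA_M)\rfloor$ nodes to each $I_j$ with $\rho_j>0$. By Theorem~\ref{thm:interval} and \eqref{eq:holder}, these nodes suffice to compute $\sum_j\rho_j\int_{I_j}f\,dx$ with error at most
\[
(c+o(1))\,A_M^{s+1}\bigl((1-\delta)n\bigr)^{-s}.
\]
The rest of the weight is bounded by $\eta_M$. We integrate it against a piecewise polynomial interpolant of $f$ of degree $r$ on a uniform grid with at most $\delta n$ nodes. The uniform error of this interpolant is at most $C(\delta n)^{-s}$. Thus
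\[
\limsup_{n\to\infty}n^s\bar e_n(t^\alpha,\rho)\leq c(1-\delta)^{-s}A_M^{s+1}+C\eta_M\delta^{-s}.
\]
Let $M\to\infty$ and then $\delta\to0$.

\step{Lower bound.} Take any $n$ nodes, of which $n_j$ lie in $I_j$. Add $m=\lceil\delta n/M\rceil$ equally spaced points to each $I_j$, regarded as a circle of length $1/M$. By Proposition~\ref{prop:fool} and rescaling, there is a function $f_j\geq0$ of period $1/M$ that vanishes at these points and at the nodes in $I_j$, whose $r$-th derivative has H\"older constant at most one, and such that
\[
\int_{I_j}f_j\,dx\geq cM^{-s-1}(n_j+m)^{-s}.
\]
Consecutive zeros of $f_j$ are at most $1/(\delta n)$ apart. By Rolle's theorem, each derivative of order $i\leq r$ has a zero in every interval of length $(r+1)/(\delta n)$. Starting from $i=r$ and integrating, we get $\|f_j^{(i)}\|_\infty\leq C(\delta n)^{i-s}$ for $0\leq i\leq r$.

Fix $\theta\in(0,1)$. Choose smooth functions $0\leq\chi_j\leq1$, independent of $n$, such that $\chi_j$ is compactly supported in the interior of $I_j$ and equals one on all of $I_j$ but a subset of measure $\theta/M$. Put $f=\sum_j\chi_jf_j$. This function vanishes at all the nodes.

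The H\"older constant of $f^{(r)}$ is at most $1+o(1)$, uniformly in the nodes. Indeed, in the Leibniz expansion of $(\chi_jf_j)^{(r)}$, the terms with fewer than $r$ derivatives on $f_j$ tend to zero in $C^1$. The term $\chi_jf_j^{(r)}$ has H\"older constant at most $1+\|\chi_j'\|_\infty\|f_j^{(r)}\|_\infty=1+o(1)$ on $[0,1]$. Different supports are a fixed distance apart, and $f^{(r)}$ tends to zero uniformly, so pairs of points in different supports contribute $o(1)$.

By H\"older's inequality and $\sum_j(n_j+m)\leq(1+\delta)n+M$,
\begin{align*}
\int_0^1f\rho\,dx&\geq c\sum_j\rho_jM^{-s-1}(n_j+m)^{-s}-C\theta\|\rho\|_\infty(\delta n)^{-s}\\
&\geq cA_M^{s+1}\bigl((1+\delta)n+M\bigr)^{-s}-C\theta\|\rho\|_\infty(\delta n)^{-s}.
\end{align*}
Every formula with the given nodes returns zero on $f$. Therefore
\[
\liminf_{n\to\infty}n^s\bar e_n(t^\alpha,\rho)\geq c(1+\delta)^{-s}A_M^{s+1}-C\theta\|\rho\|_\infty\delta^{-s}.
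\]
Let $\theta\to0$, then $\delta\to0$, and then $M\to\infty$.
\end{proof}

\end{document}
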